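\documentclass[aps,prl,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\DeclareMathOperator*{\stat}{stat}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Maximum entropy freezeout beyond the linear approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the maximum entropy freezeout problem for correlators of every order, without linearizing around the ideal hadron gas. One stationary-value formula generates all particle correlators at large volume, and a determinant gives the first finite-volume correction. The $n$-point irreducible relative correlator of particles is a polynomial of degree at most $n-1$ in the hydrodynamic ones, and the relation in current use is its linear term. The remaining terms are needed for consistency with conservation laws. Near the QCD critical point they give the leading correction to the scaling of non-Gaussian cumulants.
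\end{abstract}

\maketitle

\section{Introduction}

Event-by-event fluctuations of hadron multiplicities are the main tool in the search for the QCD critical point~\cite{review,STAR}. Hydrodynamics describes conserved densities while detectors count particles, so any comparison with data passes through a freezeout prescription. For mean values this is the Cooper-Frye formula~\cite{CF}.

For fluctuations, Pradeep and Stephanov~\cite{PS} proposed to select the particle ensemble of largest entropy among those that reproduce the hydrodynamic correlators. From an entropy truncated in the loop expansion they derived coupled nonlinear equations for the correlators of order $n=2,3,4$. They solved these to first order in the deviation from the ideal hadron gas. In that approximation suitably subtracted correlators, the irreducible relative correlators (IRCs), are linearly related on the two sides of freezeout. This relation, written for arbitrary $n$, underlies recent predictions of proton cumulants near the critical point~\cite{Karthein,Basar} and a Bayesian extraction of baryon susceptibilities from data~\cite{Pihan}.

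In two cases of central interest the deviations are not small. Near the critical point they diverge with the correlation length $\xi$. And a charge conserved in the whole fireball does not fluctuate at all, so its variance differs from the ideal gas value by the whole of that value.

In this Letter we remove both the linearization and the restriction on $n$. We derive the generating function of the particle correlators for arbitrary extensive hydrodynamic correlators, together with its first finite-volume correction and an estimate of the remainder. We then show that the expansion in powers of the hydrodynamic IRCs terminates at every $n$, and we give its terms.

Several ingredients are known. The exact maximizer below is an instance of Jeffrey's conditioning rule~\cite{DZ}. Sampling hadrons at given values of the conserved quantities was developed in Refs.~\cite{OK,VK}. The saddle-point expansion of conditional distributions is classical~\cite{Skovgaard}, and Ref.~\cite{SAM} applies it to fixed total charges, including the first finite-size correction. What we add is the solution for fluctuating charges with arbitrary correlators, its form in terms of IRCs, and the consequences.

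\section{Setup and main result}

We divide the phase space on the freezeout surface into finitely many bins $A$. Each bin lies in one hydrodynamic cell and holds $V$ single-particle states of one species, so $V$ measures the volume. A larger bin is represented by repeating the label. If $N_A$ particles occupy bin $A$, the conserved quantities are
\begin{equation}
\Psi^a=\sum_A P^a_A N_A ,\qquad \psi\equiv\Psi/V .
\end{equation}
The index $a$ labels both a cell and a quantity (energy, momentum, charge), and repeated indices $a,b,\dots$ are summed. We keep only independent $\Psi^a$ and write $(\lambda P)_A=\lambda\cdot P_A$.

The Cooper-Frye occupation number at densities $\psi$ is
\begin{equation}
F_A(\psi)=\big[e^{-\gamma(\psi)\cdot P_A}-\theta_A\big]^{-1},\qquad PF(\psi)=\psi .
\label{eq:F}
\end{equation}
The second equation fixes the thermodynamic parameters $\gamma$, and $\theta_A=1,-1,0$ for Bose, Fermi and classical statistics. We denote the mean densities by $\bar\psi$ and put $f_A=F_A(\bar\psi)$. The derivatives of $F_A$ at $\bar\psi$ are $F_{A,a}$, $F_{A,ab}$, and so on.

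The connected correlators per unit $V$, $G_n$ for particles and $H_n$ for hydrodynamics, are the Taylor coefficients of
\begin{equation}
W(K)=\frac1V\log\langle e^{K\cdot N}\rangle,\quad
W_H(J)=\frac1V\log\langle e^{J\cdot\Psi}\rangle .
\end{equation}
These are understood as formal power series, and we omit the subscript for $n=2$. Bars refer to the ideal gas with occupations $f$, for which $\bar W_H(J)=\bar W(JP)$ and
\begin{align}
\bar W(K)&=\sum_A\omega_A(f_A;K_A),\nonumber\\
\omega_A(g;t)&=-\theta_A^{-1}\log\big[1-\theta_A\,g\,(e^t-1)\big].
\end{align}
Thus $\bar G_{AB}=f'_A\delta_{AB}$ with $f'_A=f_A(1+\theta_Af_A)$, and $\bar H=P\bar GP^T$. We write $\Delta H=H-\bar H$.

We make three assumptions.

(i) The $P_A^a$ are integer multiples of fixed, arbitrarily small units. Energy is among the matched quantities and is positive for every particle.

(ii) Hydrodynamics supplies a distribution $p_H(\Psi)$ on the values that the gas can realize. Its mean $V\bar\psi$ corresponds to a fixed gas with finite $\gamma$ and no Bose condensate.

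(iii) Each $H_n$ stays bounded as $V\to\infty$.

The differences $H_n-\bar H_n$ need not be small, $H$ need not be invertible, and different cells may be correlated.

Our main result is that in the maximum entropy ensemble every Taylor coefficient of $W$ obeys
\begin{equation}
W=W_0+V^{-1}W_1+O(V^{-2}),
\label{eq:main}
\end{equation}
where
\begin{equation}
W_0=\stat_{J,\lambda}\Big\{W_H(J)+\bar W(K+\lambda P)-\bar W_H(J+\lambda)\Big\},
\label{eq:W0}
\end{equation}
\begin{equation}
W_1=-\frac12\log\det\!\Big[1-(H_*\bar H_*^{-1}-1)(\tilde H\bar H_*^{-1}-1)\Big].
\label{eq:W1}
\end{equation}
Here ``stat'' is the value at the stationary point with $J=\lambda=0$ for $K=0$. At that point $H_*=W_H''(J)$, $\bar H_*=\bar W_H''(J+\lambda)$ and $\tilde H=P\bar W''(K+\lambda P)P^T$. The stationary point is a unique power series in $K$, because the Hessian at the origin,
$\big(\begin{smallmatrix}\Delta H&-\bar H\\-\bar H&0\end{smallmatrix}\big)$,
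is invertible for every $H$.

To state the result in terms of IRCs we trade the sources $K,J$ for variables $u,v$ defined by
\begin{equation}
\partial_K\bar W=f+\bar Gu,\qquad \partial_J\bar W_H=\bar\psi+\bar Hv .
\label{eq:uv}
\end{equation}
The IRCs $\hD G_n$ and $\hD H_n$ are the derivatives at the origin of
\begin{equation}
\cG(u)=W_0-\bar W,\qquad \cH(v)=W_H-\bar W_H .
\end{equation}
Indeed $u=K+\frac12\bar G^{-1}\bar G_3KK+\frac16\bar G^{-1}\bar G_4KKK+\dots$, and the chain rule reproduces the subtractions defined for $n\le4$ in Ref.~\cite{PS}. For classical statistics $u_A=e^{K_A}-1$, and the $\hD G_n$ are factorial cumulants.

We shall show that {\em $\hD G_n$ is a polynomial of degree at most $n-1$ in $\hD H_2,\dots,\hD H_n$}. Its linear term is the relation of Ref.~\cite{PS},
\begin{equation}
\hD G^{\rm lin}_{AB\dots}=\hD H^{ab\dots}F_{A,a}F_{B,b}\cdots ,
\label{eq:lin}
\end{equation}
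where $F_{A,a}=f'_A\bar H^{-1}_{ab}P^b_A$. This is the whole answer for $n=2$. For $n=3$ the whole answer is
\begin{multline}
\hD G_{ABC}=\hD G^{\rm lin}_{ABC}
+\Big(F_{A,ab}\,\Delta H^{ac}\Delta H^{bd}F_{B,c}F_{C,d}\\
+\text{2 cyclic permutations of }ABC\Big).
\label{eq:G3}
\end{multline}
The case $n=4$ is Eq.~(\ref{eq:G4}).

\section{Entropy of fluctuations}

We first maximize the entropy at finite $V$. Let $\mathcal N(N)$ be the number of microstates with bin occupations $N$. An ensemble $p(N)$ has entropy $S[p]=-\sum_Np\log(p/\mathcal N)$, and the ideal gas is $\bar p\propto\mathcal N e^{\gamma\cdot\Psi}$. Since $p$ and $\bar p$ have the same $\langle\Psi\rangle$, the deficit $S[\bar p]-S[p]$ equals the relative entropy $D(p\|\bar p)$. Factorizing both ensembles into the distribution of $\Psi$ and the conditional distribution at given $\Psi$, we find
\begin{multline}
S[\bar p]-S[p]=D(p_H\|\bar p_H)\\
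+\sum_\Psi p_H(\Psi)\,D\big(p(\cdot|\Psi)\,\|\,\bar p(\cdot|\Psi)\big).
\end{multline}
Hydrodynamics fixes the first term. The second is nonnegative and vanishes only for
\begin{equation}
p(N)=p_H(PN)\,\bar p(N|PN).
\label{eq:maxent}
\end{equation}
The unique maximizer is therefore the microcanonical ideal gas averaged over the hydrodynamic distribution. This step does not use assumption (iii).

We match the whole of $p_H$ because a finite list of cumulants need not determine a maximizer, as is known for other moment problems~\cite{Junk}. Take one classical species and prescribe the mean $V$ and the variance $V+\delta$ of its number, with $\delta>0$. Both constraints are met by a mixture of two Poisson distributions with means $V+\Lambda$ and $V-\delta/\Lambda$, the first having weight $\delta/(\Lambda^2+\delta)$. By convexity its entropy deficit is $O(\Lambda^{-1}\log\Lambda)$ as $\Lambda\to\infty$. The supremum of the entropy is then the ideal gas value, which no admissible ensemble attains.

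The higher cumulants of these mixtures grow with $\Lambda$, so assumption (iii) excludes the limit. Once (iii) holds, no further information is needed at leading order, since $W_0$ gives $G_n$ in terms of $H_2,\dots,H_n$ alone.

\section{Large volume expansion}

We now derive Eqs.~(\ref{eq:main})--(\ref{eq:W1}) from Eq.~(\ref{eq:maxent}). We expand the average at fixed $\Psi$, replace it by a polynomial in $\delta\psi=\psi-\bar\psi$, and then average over $p_H$.

Choose linear coordinates for $\Psi$ in which the vectors $P_A$ generate $\mathbb Z^d$. The final formulas do not depend on this choice. Fourier inversion gives $\langle e^{K\cdot N}\rangle_\Psi=I(K,\psi)/I(0,\psi)$, with
\begin{equation}
I(K,\psi)=\int_{[-\pi,\pi]^d}\!d^d\vartheta\; e^{V[\bar W(K+\lambda P)-\lambda\cdot\psi]}
\end{equation}
and $\lambda=\lambda_0+i\vartheta$. The integrand is analytic and periodic, so any small complex $\lambda_0$ may be used.

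At $K=\lambda_0=0$ the modulus of the integrand is $|\varphi(\vartheta)|^V$, where $\varphi$ is the characteristic function of a distribution whose support contains $0$ and every $P_A$. Hence $|\varphi|=1$ only at $\vartheta=0$, and this maximum is nondegenerate because $\bar H>0$. For small complex $K$, and $\psi$ in a small neighborhood $U$ of $\bar\psi$, the implicit function theorem gives a nondegenerate saddle point, which we take as $\lambda_0$. By continuity, the region away from $\vartheta=0$ remains exponentially suppressed, uniformly in $K$ and $\psi$. Laplace's method then yields, for any $k$ and with a uniform remainder,
\begin{equation}
\log\langle e^{K\cdot N}\rangle_\Psi=\sum_{j=0}^kV^{1-j}\phi_j(K,\psi)+O(V^{-k}).
\label{eq:cond}
\end{equation}
The $\phi_j$ are analytic and vanish at $K=0$. The first two are
\begin{align}
\phi_0&=\stat_{\lambda,J'}\big\{\bar W(K+\lambda P)-\bar W_H(J')+(J'-\lambda)\cdot\psi\big\},\nonumber\\
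\phi_1&=-\tfrac12\log\det(\tilde H\bar H_*^{-1}),
\label{eq:phi}
\end{align}
where $\bar H_*=\bar W_H''(J')$. Since $\partial_\psi\phi_0=J'-\lambda$, we also have
\begin{equation}
\partial_\psi^2\phi_0=\bar H_*^{-1}-\tilde H^{-1}.
\label{eq:phi2}
\end{equation}
By Cauchy's estimate, Eq.~(\ref{eq:cond}) may be differentiated in $K$, which gives the cumulants $M(\Psi)$ of $N$ at fixed $\Psi$.

Next, fix $n$. The correlator $VG_n$ is a polynomial in the joint moments, under $p_H$, of the conditional cumulants of order at most $n$~\cite{Brillinger}. Let $\check M$ be the approximation to $M$ obtained by replacing each $\phi_j$ in Eq.~(\ref{eq:cond}) with its Taylor polynomial of degree $q\ge2n$ in $\delta\psi$. We claim that for all $\Psi$
\begin{equation}
|M-\check M|\le C\big(V^n|\delta\psi|^{q+1}+V^{-k}\big).
\label{eq:err}
\end{equation}
Inside $U$ this is Taylor's theorem. Outside $U$, $|\delta\psi|$ is bounded away from zero, and $|M|\le C(1+V|\psi|)^n$ because the energy bounds the number of particles. Each of $M$ and $\check M$ then obeys the bound separately.

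Assumption (iii) implies $\langle|\delta\psi|^r\rangle=O(V^{-r/2})$ for every $r$. By H\"older's inequality, with $q$ and $k$ large enough, the replacement $M\to\check M$ changes $G_n$ by less than any prescribed power of $1/V$. To that accuracy
\begin{equation}
VW=\log\Big\langle\exp\sum_{j\le k}V^{1-j}\phi_j(K,\psi)\Big\rangle_{H},
\end{equation}
with polynomial $\phi_j$.

Finally, joint cumulants of polynomials are finite sums over connected graphs~\cite{LS}. Here each line joins a vertex $V^{1-j}\partial_\psi^r\phi_j$ to a vertex $\langle\delta\psi^r\rangle_c=V^{1-r}H_r$ with $r\ge2$. A graph with $N_{\rm loop}$ loops carries the factor $V^{1-N_{\rm loop}-\sum j}$. At order $K^n$ there are at most $n$ vertices of the first kind. A graph with $N_{\rm loop}\le1$ therefore has at most $2n$ lines and is unaffected by the truncation at degree $q$.

The leading graphs are trees built from $\phi_0$. Their sum is the stationary value
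\begin{equation}
W_0=\stat_{J,\psi}\big\{W_H(J)-J\cdot\psi+\phi_0(K,\psi)\big\}.
\end{equation}
On inserting Eq.~(\ref{eq:phi}), stationarity in $\psi$ sets $J'=J+\lambda$, and we obtain Eq.~(\ref{eq:W0}).

At the next order there are trees with one $\phi_1$ vertex, and rings of alternating vertices with trees attached. The attached trees move all vertices to the stationary point, so
\begin{align}
W_1&=\phi_1+\sum_{r\ge1}\frac1{2r}{\rm Tr}\,(H_*\partial_\psi^2\phi_0)^r\nonumber\\
&=-\tfrac12\log\det\!\big[(1-H_*\bar H_*^{-1}+H_*\tilde H^{-1})\tilde H\bar H_*^{-1}\big].
\end{align}
Multiplying out gives Eq.~(\ref{eq:W1}). All other graphs contribute $O(V^{-2})$ to $W$, which completes the derivation.

\section{Non-Gaussian fluctuations}

Weighting the ideal gas by $e^{K\cdot N}$ produces another ideal gas, with occupations $g_A=f_A+f'_Au_A$. For $K=JP$ this is the equilibrium gas with occupations $F^v_A\equiv F_A(\bar\psi+\bar Hv)$. Therefore
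\begin{align}
\bar W(K+\lambda P)-\bar W(K)&=\textstyle\sum_A\omega_A(g_A;\lambda\cdot P_A),\nonumber\\
\bar W_H(J+\lambda)-\bar W_H(J)&=\textstyle\sum_A\omega_A(F^v_A;\lambda\cdot P_A),\nonumber
\end{align}
and Eq.~(\ref{eq:W0}) becomes a relation between IRCs,
\begin{multline}
\cG(u)=\stat_{v,\lambda}\Big\{\cH(v)\\
+\sum_A\big[\omega_A(g_A;\lambda\cdot P_A)-\omega_A(F^v_A;\lambda\cdot P_A)\big]\Big\}.
\label{eq:IRC}
\end{multline}

Expand $\omega_A(g;t)=\sum_kc_k(g)t^k/k!$, where $c_1=g$ and $c_{k+1}=g(1+\theta_Ag)\,dc_k/dg$. Define $\ell=\bar H\lambda$, $\pi_A=\bar H^{-1}P_A$ and $y_a=\sum_Au_AF_{A,a}$. Separating the term with $k=1$ gives
\begin{align}
\cG&=\stat_{v,\ell}\big\{\cH(v)+\ell\cdot(y-v)+\cV(u,v,\ell)\big\},\nonumber\\
\cV&=\sum_{k\ge2}\sum_A\frac{(\ell\cdot\pi_A)^k}{k!}\big[c_k(g_A)-c_k(F_A^v)\big].
\label{eq:V}
\end{align}
The stationarity conditions are $v=y+\partial_\ell\cV$ and $\ell=\partial_v(\cH+\cV)$. Iterating them expresses $\cG$ as a sum over trees, with the usual symmetry factors. The vertices are the Taylor coefficients of $\cH$ and $\cV$. Each line joins an $\ell$ leg to a $v$ leg with unit weight, and each remaining $v$ leg is contracted with $y$.

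To see that this sum terminates, consider a tree of order $u^n$ with $m$ vertices $\hD H_{n_i}$, $n_i\ge2$, and $m'$ vertices from $\cV$. Since $\cV$ vanishes at $u=v=0$, each of the latter has $r_j\ge1$ legs of type $u$ or $v$. Each also has at least two $\ell$ legs. The tree has $m+m'-1$ lines, and every line uses one $\ell$ leg and one $v$ leg. It follows that
\begin{equation}
m'\le m-1,\qquad \sum_{i}(n_i-1)+\sum_{j}(r_j-1)=n-1 .
\label{eq:count}
\end{equation}
Hence there are finitely many trees, $m\le n-1$, and $n_i\le n$. This proves the polynomial property stated above. It also shows that $\hD H_n$ enters $\hD G_n$ only through the linear term, so the nonlinear terms can be subtracted order by order when analyzing data.

For $m=1$ and $m=2$ the trees can be summed for all $n$ at once:
\begin{multline}
\cG=\cH(y)+\frac12\sum_A\big(\pi_A\cdot\partial\cH(y)\big)^2\\
\times\big[c_2(g_A)-c_2(F_A^y)\big]+O(\cH^3).
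\label{eq:quad}
\end{multline}
The first term is Eq.~(\ref{eq:lin}).

For explicit results we introduce
\begin{gather}
u^\perp_A=u_A-P_A\cdot y,\qquad L=\Delta H\,y,\qquad Y=\bar Hy,\nonumber\\
X_a=\textstyle\sum_Au_AF_{A,ab}L^b ,
\end{gather}
and write $c_{kA}=c_k(f_A)$. Differentiating Eq.~(\ref{eq:F}) twice gives
\begin{equation}
F_{A,ab}=c_{3A}\pi_{Aa}\pi_{Ab}-f'_AP^c_A\sum_Bc_{3B}\pi_{Ba}\pi_{Bb}\pi_{Bc}.
\label{eq:F2}
\end{equation}
The operator $P$ annihilates all derivatives of $F$ beyond the first, and $\sum_Au_A^\perp f_A'P_A=0$. Using these facts, and one more derivative for the last identity, we find
\begin{align}
&\sum_Au_AF_{A,ab}=\sum_Au^\perp_Ac_{3A}\pi_{Aa}\pi_{Ab},
\label{eq:id1}\\
&\sum_A(1+2\theta_Af_A)\pi_{Aa}\pi_{Ab}F_{A,cd}=\sum_A\frac{F_{A,ab}F_{A,cd}}{f'_A},
\label{eq:id2}\\
&\sum_Au_AF_{A,abc}L^aL^bL^c=\sum_Au^\perp_Ac_{4A}(\pi_A\cdot L)^3\nonumber\\
&\hspace{7em}-3\sum_Ac_{3A}(\pi_A\cdot L)^2P_A\cdot X .
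\label{eq:id3}
\end{align}
The square bracket in Eq.~(\ref{eq:quad}) equals
\begin{multline}
c_{3A}u_A^\perp+\theta_Af_A'^2\big[u_A^2-(P_A\cdot y)^2\big]\\
-\tfrac12(1+2\theta_Af_A)F_{A,cd}Y^cY^d+O(u^3).
\end{multline}
By Eq.~(\ref{eq:id1}), the only nonlinear term of order $u^3$ is $\frac12X\cdot L$. This is Eq.~(\ref{eq:G3}).

At order $u^4$ there are also three trees with $m=3$. One has a single $\cV$ vertex and equals $\frac16\sum_Au_A^\perp c_{4A}(\pi_A\cdot L)^3$. In the second, two $\cV$ vertices are joined directly, giving $-\frac12\sum_Ac_{3A}(\pi_A\cdot L)^2P_A\cdot X$. In the third they are joined through $\Delta H$, giving $\frac12X\Delta HX$. The first two combine by Eq.~(\ref{eq:id3}). Adding Eq.~(\ref{eq:quad}) and using Eq.~(\ref{eq:id2}), we obtain
\begin{widetext}
\begin{multline}
\sum_{ABCD}\hD G_{ABCD}\,u_Au_Bu_Cu_D
=\hD H^{abcd}y_ay_by_cy_d+12\,\hD H^{abc}X_ay_by_c+12\,\Delta H^{ab}X_aX_b
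+4\sum_Au_AF_{A,abc}L^aL^bL^c\\
-6\sum_A\frac{(F_{A,ab}L^aL^b)(F_{A,cd}Y^cY^d)}{f'_A}
+12\sum_A\theta_A(F_{A,a}L^a)^2\big[u_A^2-(P_A\cdot y)^2\big].
\label{eq:G4}
\end{multline}
\end{widetext}

Fluctuations also shift the mean spectra. The term of Eq.~(\ref{eq:W1}) linear in $K$ follows from $J_a=\sum_AK_AF_{A,a}+O(K^2)$ and Eq.~(\ref{eq:id1}), and it gives
\begin{equation}
\frac{\langle N_A\rangle}{V}=f_A+\frac{1}{2V}F_{A,ab}\Delta H^{ab}+O(V^{-2}).
\label{eq:mean}
\end{equation}

\section{Comparison with existing methods}

For invertible $H$, the Legendre transform of Eq.~(\ref{eq:W0}) is
\begin{equation}
\Gamma(g)=\bar\Gamma(g)+\Gamma_H(Pg)-\bar\Gamma_H(Pg),
\end{equation}
where each term is the transform of the corresponding $W$. Its second and third derivatives give the nonlinear two- and three-point equations of Ref.~\cite{PS}, so Eq.~(\ref{eq:G3}) is the explicit solution of the latter. For frozen charges, $W_H=J\cdot\bar\psi$, Eq.~(\ref{eq:W0}) reduces to the formula of Ref.~\cite{SAM} with an ideal gas as reference.

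Since $y$ and $u^\perp$ vary independently, the linear relation is exact at $n=3$ if and only if $F_{A,ab}L^aL^b=0$ for all $A$ and all $L$ in the range of $\Delta H$. By Eq.~(\ref{eq:F2}), this requires $(1+2\theta_Af_A)(\pi_A\cdot L)^2$ to be a linear combination of the conserved quantities $P_A^a$. That holds for baryon number in a classical gas without antibaryons, where $q_A^2=q_A$. It fails for energy, and for baryon number once antibaryons are present.

When the condition fails, the linear relation can contradict conservation. Contracting Eq.~(\ref{eq:G3}) twice with $P$ shows that the linear relation omits the term $F_{A,cd}\Delta H^{ca}\Delta H^{db}$ from $\langle\delta\Psi^a\delta\Psi^b\delta N_A\rangle/V$. If $\Psi$ does not fluctuate, this correlator must vanish, whereas the linear relation gives $-F_{A,cd}\bar H^{ca}\bar H^{db}$. No ensemble has such correlators.

Reference~\cite{Pihan} treats baryons and antibaryons as two classical species and matches only the net baryon number $B$, so that $H_n=\chi_n$ are its susceptibilities.\footnote{Energy is not matched in this example. It was used only to bound conditional moments in Eq.~(\ref{eq:err}). Here the $k$-th factorial moment of the less numerous species at fixed $B$ is $z^kI_{|B|+k}(2z)/I_{|B|}(2z)\le z^k$, with $z=V\sqrt{f_+f_-}$ and $I_\nu$ the modified Bessel function, which gives the same bound.} Put $\bar\chi_2=f_++f_-$, $w_\pm=f_\pm/\bar\chi_2$ and $h_n=\hD\chi_n/\bar\chi_2$. Then $F_\pm(\psi)=\frac12(\sqrt{\psi^2+4f_+f_-}\pm\psi)$, with first three derivatives
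\[
\pm w_\pm,\qquad \frac{2w_+w_-}{\bar\chi_2},\qquad -\frac{6w_+w_-(w_+-w_-)}{\bar\chi_2^2}.
\]
Equations (\ref{eq:G3}) and (\ref{eq:G4}) give the baryon factorial cumulants per unit $V$,
\begin{align}
\hat C_3&=\bar\chi_2w_+^3\big[h_3+6w_-h_2^2\big],\nonumber\\
\hat C_4&=\bar\chi_2w_+^4\big[h_4+24w_-h_2\big(h_3-w_+h_2\nonumber\\
&\hspace{8em}+(3w_--w_+)h_2^2\big)\big].
\label{eq:C34}
\end{align}
The map used in Ref.~\cite{Pihan} is the first term in each bracket.

The canonical ensemble provides an independent check. There all $\chi_n$ with $n\ge2$ vanish, so $h_2=-1$, $h_3=2(w_+-w_-)$ and $h_4=3-9(w_+-w_-)^2$. Equation~(\ref{eq:C34}) gives
\begin{align}
\hat C_3&=2\bar\chi_2w_+^3(1+w_-),\nonumber\\
\hat C_4&=-6\bar\chi_2w_+^4(1+2w_-+2w_-^2).
\end{align}
The exact canonical generating function~\cite{BB} is $\log[(1+u)^{B/2}I_B(2z\sqrt{1+u})]$ up to a constant. At large $V$ its $u$ derivative per unit $V$ is
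\[
\frac{\bar\psi+\sqrt{\bar\psi^2+4f_+f_-(1+u)}}{2(1+u)},
\]
whose expansion gives the same values. At zero net density they are $\hat C_3/\bar\chi_2=3/8$ and $\hat C_4/\bar\chi_2=-15/16$, while the linear relation gives $0$ and $+3/16$. The shift $\langle N_+\rangle-Vf_+\to-1/4$ from Eq.~(\ref{eq:mean}) also matches the Bessel asymptotics.

Higher orders are just as accessible. At zero net density, with $y=(u_+-u_-)/2$, $\sigma=(u_++u_-)/2$ and $t=\sinh\lambda$, Eq.~(\ref{eq:IRC}) reads
\begin{multline}
\frac{\cG}{\bar\chi_2}=\stat_{v,t}\Big\{\frac{\cH(v)}{\bar\chi_2}+t(y-v)\\
+\big(1+\sigma-\sqrt{1+v^2}\big)\big(\sqrt{1+t^2}-1\big)\Big\}.
\end{multline}
For a charge-symmetric $p_H$, all joint baryon and antibaryon cumulants through sixth order follow from
\begin{multline}
\frac{\cG}{\bar\chi_2}=\frac{h_2y^2}{2(1-\sigma h_2)}
+\frac{(h_4-6h_2^2-3\sigma h_2^4)\,y^4}{24(1-\sigma h_2)^4}\\
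+\frac{h_6-60h_2h_4+45h_2^2+270h_2^3+45h_2^4}{720}\,y^6+\dots,
\end{multline}
where the omitted terms are at least of order $\sigma y^6$ or $y^8$. The first term contains $h_2^{n-1}y^2\sigma^{n-2}$, so the bound $n-1$ on the degree is attained for every $n$.

For $\chi_2/\bar\chi_2=0.8$, a value in the range found in Ref.~\cite{Pihan} at high energies, and $w_\pm=1/2$, the new terms in Eq.~(\ref{eq:C34}) mimic $h_3=0.12$ and $h_4\approx-0.34$. Present data constrain these orders only weakly, and we do not suggest that the conclusions of that analysis change. The shifts are, however, comparable to $h_2$ itself.

Consider finally equilibrium fluctuations near the critical point~\cite{Stephanov,Karthein,Basar}, in a cell much larger than $\xi$. We take as input the usual mapping of the singular pressure onto the Ising free energy~\cite{Parotto}. It gives $\hD H_k\simeq\kappa_k\,e\otimes\dots\otimes e$, where $e$ is the critical direction in the space of densities and
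\begin{equation}
\kappa_k\sim\xi^{k(3-x)-3},\qquad x=\beta/\nu\approx0.518 .
\end{equation}
The largest relative corrections to this form are $\xi^{-0.83}$, from the leading irrelevant operator, and $\xi^{-0.89}$, from mixing with the thermal direction. These exponents follow from the Ising dimensions in Ref.~\cite{SD}.

By Eq.~(\ref{eq:count}), $\sum_in_i\le n-1+m$. A tree with $m$ hydrodynamic vertices therefore grows at most as $\kappa_n\,\xi^{-(m-1)x}$. The trees with $m=2$ are of relative order $\xi^{-0.52}$, which exceeds every correction contained in the linear relation. For a set of accepted classical particles, let $r_k=\sum_{A\in\rm acc}(e\cdot\partial)^kF_A$. Equations~(\ref{eq:quad}) and (\ref{eq:id1}) then give
\begin{equation}
\hat C_n\simeq r_1^n\kappa_n+\frac n2\,r_2r_1^{n-1}\sum_{j=1}^{n-2}\binom{n-1}{j}\kappa_{j+1}\kappa_{n-j}.
\label{eq:crit}
\end{equation}

On the crossover line the odd $\kappa_k$ vanish, and for odd $n$ the second term becomes the leading singularity, provided $r_1r_2\ne0$. In particular, $\hat C_3\simeq3r_2r_1^2\kappa_2^2\sim\xi^{3.93}$, while the linear relation gives at most $\xi^{3.55}$. The same exponent $x$ arises from pressure mixing in ordinary fluids~\cite{KFO}. Such mixing, if added to the equation of state, would contribute at the same order. The term in Eq.~(\ref{eq:crit}) is produced by freezeout itself, and its amplitude $r_2$ depends on the species and the acceptance. It is small when the accepted number is nearly conserved.

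\section{Conclusions}

We have solved maximum entropy freezeout for correlators of any order and for deviations of any size from the ideal hadron gas. Equation~(\ref{eq:maxent}) is exact at finite volume, and Eqs.~(\ref{eq:main})--(\ref{eq:W1}) give its correlators with a relative error of order $V^{-2}$. The leading term is a finite polynomial in the hydrodynamic IRCs. Using it requires the same hydrodynamic input as the linear relation, together with derivatives of the Cooper-Frye distribution.

The error estimate holds for fixed $n$, fixed binning and bounded $H_n$. We have not shown it to be uniform as the number of cells or the correlation length grows. When $\xi$ is comparable to the size of the system, or when two phases coexist, Eq.~(\ref{eq:maxent}) should be used directly. We have also not evaluated $r_2$ for realistic freezeout surfaces and acceptances. That calculation would determine how much Eq.~(\ref{eq:crit}) changes existing predictions for proton cumulants.

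\begin{thebibliography}{99}

\bibitem{review} A. Bzdak, S. Esumi, V. Koch, J. Liao, M. Stephanov and N. Xu, Phys. Rept. {\bf 853}, 1 (2020).

\bibitem{STAR} B. E. Aboona {\em et al.} (STAR), Phys. Rev. Lett. {\bf 135}, 142301 (2025).

\bibitem{CF} F. Cooper and G. Frye, Phys. Rev. D {\bf 10}, 186 (1974).

\bibitem{PS} M. S. Pradeep and M. Stephanov, Phys. Rev. Lett. {\bf 130}, 162301 (2023), arXiv:2211.09142.

\bibitem{Karthein} J. M. Karthein, K. Rajagopal, M. S. Pradeep, M. Stephanov and Y. Yin, Phys. Rev. D {\bf 113}, 074010 (2026), arXiv:2508.19237.

\bibitem{Basar} G. Ba\c{s}ar, M. Pradeep and M. Stephanov, arXiv:2603.23635.

\bibitem{Pihan} G. Pihan, R. Poberezhniuk, V. A. Kuznietsov and V. Vovchenko, arXiv:2608.10238.

\bibitem{DZ} P. Diaconis and S. L. Zabell, J. Am. Stat. Assoc. {\bf 77}, 822 (1982).

\bibitem{OK} D. Oliinychenko and V. Koch, Phys. Rev. Lett. {\bf 123}, 182302 (2019), arXiv:1902.09775.

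\bibitem{VK} V. Vovchenko and V. Koch, Phys. Rev. C {\bf 103}, 044903 (2021), arXiv:2012.09954.

\bibitem{Skovgaard} I. M. Skovgaard, J. Appl. Probab. {\bf 24}, 875 (1987).

\bibitem{SAM} R. Poberezhniuk, V. A. Kuznietsov, G. Pihan and V. Vovchenko, arXiv:2607.01783.

\bibitem{Junk} M. Junk, J. Stat. Phys. {\bf 93}, 1143 (1998).

\bibitem{Brillinger} D. R. Brillinger, Ann. Inst. Stat. Math. {\bf 21}, 215 (1969).

\bibitem{LS} V. P. Leonov and A. N. Shiryaev, Theory Probab. Appl. {\bf 4}, 319 (1959). For the resulting power counting see G. S. James and A. J. Mayne, Sankhy\=a A {\bf 24}, 47 (1962).

\bibitem{BB} M. Barej and A. Bzdak, Phys. Rev. C {\bf 102}, 064908 (2020), arXiv:2006.02836.

\bibitem{Stephanov} M. A. Stephanov, Phys. Rev. Lett. {\bf 102}, 032301 (2009).

\bibitem{Parotto} P. Parotto {\em et al.}, Phys. Rev. C {\bf 101}, 034901 (2020).

\bibitem{SD} D. Simmons-Duffin, JHEP {\bf 03}, 086 (2017).

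\bibitem{KFO} Y. C. Kim, M. E. Fisher and G. Orkoulas, Phys. Rev. E {\bf 67}, 061506 (2003).

\end{thebibliography}

\end{document}
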